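\documentclass{article}
\usepackage{amsmath, amssymb, latexsym}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\def\eps{\varepsilon}
\def\E{{\rm E}}
\def\ii{{\rm i}}

\begin{document}

\title{A short proof of asymptotic optimality for the colour blind problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent When the order within each observed pair is lost, equality of the two marginal distributions can still be tested. Dumitrescu and Khmaladze found the asymptotically optimal linear statistic for this problem by projecting a bivariate empirical process. In this article their result is derived from the exact density of one unordered pair, by computing one characteristic function and expanding one square. The assumptions are unchanged, and optimality is obtained among all tests based on the unordered pairs, linear or not.
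\end{abstract}

\noindent {\em AMS classification}: Primary 62G10; Secondary 62G20

\noindent {\em Keywords:} Asymptotically most powerful test, likelihood ratio, local alternatives, second moment, unordered pairs.

\section{Introduction}
\label{introduction}

Suppose that $n$ boxes each hold one green and one blue ball, with diameters $X_j$ and $Y_j$ respectively. All the diameters are independent, the green ones have distribution $P_1$ and the blue ones have distribution $P_2$. The hypothesis of interest is
$$H_0:\ P_1=P_2,$$
with the common distribution left unspecified. A colour blind observer who opens the $j$-th box can record only
$$U_j=\max\{X_j,Y_j\},\qquad V_j=\min\{X_j,Y_j\}.$$
Data of this kind arise, for instance, from homologous chromosomes whose parental origin cannot be seen. Which test should such an observer use, and how much power can any test have?

For normal populations, unordered pairs were studied in \cite{Hin73} and, more recently, in \cite{CLQY19}. Rank tests for parametric families were obtained in \cite{ParKhm82}, together with the rate $n^{-1/4}$ at which alternatives become detectable. The exponential tilting model was treated in \cite{LiQ11}.

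The nonparametric answer is due to Dumitrescu and Khmaladze \cite[Proposition 4.3]{DK19}; all references to that paper are to its arXiv version. Their argument has four stages. An empirical process on symmetric sets is reduced to a Brownian pillow, the reduction is extended to linear functionals, the adjoint of the underlying projection is identified, and a signal to noise ratio is maximised over the linear statistics.

The proof given here needs none of these stages, and it uses no result of \cite{DK19}. The likelihood ratio of the observed data is an explicit product. Its second moment has the same limit as the one calculated from the Gaussian limits of the proposed statistic. Hence the likelihood ratio is asymptotically an increasing function of that statistic, up to the choice of sign, and no test can do better.

The ingredients have antecedents. The cancellation of the linear term in Section \ref{pair} appears in \cite{DK19}, in the calculation of expected values. It is stated for distribution functions in \cite[Theorem 4.1]{HL26}, and it is the two-point case of the expansion of permutation mixtures in \cite{HNW24}. The idea of identifying a likelihood ratio by matching second moments comes from the work of Robinson and Wormald \cite{RW94} and Janson \cite{Jan95} on random regular graphs. Here it replaces the usual route through an expansion of the log-likelihood and Le Cam's lemmas, cf.\ \cite[Chapters 6, 7 and 15]{vdV98}. The last inequality of the proof is that of Neyman and Pearson. Apart from elementary integration, we rely only on standard facts about characteristic functions and, in Section \ref{unknown}, on the law of large numbers.

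Section \ref{pair} gives the density of an unordered pair, and Section \ref{process} introduces the statistic and the alternatives. The optimality result is stated and proved in Section \ref{tests}.

\section{What an unordered pair reveals}
\label{pair}

With $Q=(P_1+P_2)/2$, any two distributions can be written as $dP_1=(1+a)\,dQ$ and $dP_2=(1-a)\,dQ$, where $|a|\le 1$ and $\int a\,dQ=0$. The density of $P_1\times P_2$ with respect to $Q\times Q$ is then
$$1+[a(x)-a(y)]-a(x)a(y).$$
The term in brackets is anti-symmetric, so its integral against a bounded symmetric function is zero. Writing $(a\times a)(x,y)=a(x)a(y)$, we obtain, for every bounded symmetric $\varphi$,
\begin{equation}\label{density}
\int \varphi\, d(P_1\times P_2)=\int \varphi\,(1-a\times a)\, d(Q\times Q).
\end{equation}
Functions of $(U_j,V_j)$ are symmetric functions of $(X_j,Y_j)$. Therefore the likelihood ratio of one unordered pair, for $P_1\times P_2$ against $Q\times Q$, is exactly $1-a(U_j)a(V_j)$.

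\section{The colour-blind statistic. The likelihood ratio}
\label{process}

Let $\mathbb{P}_n$ be the empirical distribution of the pairs $(X_j,Y_j)$, and let $Q_n$ be the empirical distribution of all $2n$ diameters. The colour-blind process of \cite{DK19}, evaluated at a symmetric function $\varphi$, is
$$\mathbb{R}_n^s(\varphi)=\sqrt n\int\varphi\,d(\mathbb{P}_n-Q_n\times Q_n).$$
For a product $\varphi=h\times h$, this definition reads
\begin{equation}\label{statistic}
\mathbb{R}_n^s(h\times h)=\frac1{\sqrt n}\sum_{j=1}^n h(U_j)h(V_j)-\sqrt n\,\bar h_n^2,
\qquad \bar h_n=\int h\,dQ_n .
\end{equation}

\subsection{Local alternatives}
\label{alternatives}

The setting is that of \cite{DK19}. Fix a continuous distribution $Q$ on $[0,1]$ and consider the alternatives $\mathbb{A}_n=A_{1n}\times A_{2n}$, where $A_{1n}$ and $A_{2n}$ are probability distributions with
$$\frac{dA_{1n}}{dQ}=1+\eps_nh_n,\qquad \frac{dA_{2n}}{dQ}=1-\eps_nh_n .$$
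Here $h_n\to h$ in $L^2(Q)$ and $\int h_n\,dQ=\int h\,dQ=0$. We leave aside the trivial case $h=0$. Let $\|\cdot\|$ denote the norm of $L^2(Q\times Q)$, put
$$\sigma^2=\int h^2dQ=\|h\times h\|>0,$$
and assume that
$$\sqrt n\,\eps_n^2\,\|h\times h\|\to T\in[0,\infty).$$
Expectations under $Q\times Q$ and under $\mathbb{A}_n$ are denoted by $\E_0$ and $\E_a$.

It is convenient to use the functions
$$g=-\frac{h\times h}{\sigma^2},\qquad g_n=-\sqrt n\,\eps_n^2\,(h_n\times h_n).$$
Both have integral zero with respect to $Q\times Q$. Moreover, $\|g\|=1$ and $\|g_n-Tg\|\to0$. Put
$$W_n=\frac1{\sqrt n}\sum_{j=1}^n g(U_j,V_j),\qquad
L_n=\prod_{j=1}^n\left[1+\frac{g_n(U_j,V_j)}{\sqrt n}\right].$$
By \eqref{density}, with $a=\eps_nh_n$, and by independence, $L_n$ is the likelihood ratio of the observed sample. Thus, for every bounded function $F$ of $\{(U_j,V_j)\}_{1\le j\le n}$,
\begin{equation}\label{LR}
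\E_aF=\E_0[FL_n],\qquad\text{and}\qquad
\E_0L_n^2=\left(1+\frac{\|g_n\|^2}{n}\right)^n\to e^{T^2}.
\end{equation}
For an indicator $F$, the Cauchy--Schwarz inequality gives $(\E_aF)^2\le \E_0F\cdot\E_0L_n^2$. Consequently, a function of the observed sample which is $o_P(1)$ under $Q\times Q$ is also $o_P(1)$ under $\mathbb{A}_n$.

\section{Test statistics}
\label{tests}

\subsection{The optimal statistic}

By a test we mean any measurable function $\psi_n$ of $\{(U_j,V_j)\}_{1\le j\le n}$ with values in $[0,1]$, interpreted as the probability of rejection. The standard normal distribution function is denoted by $\Phi$.

\begin{prop}\label{main}
Assume the setting of Section \ref{alternatives}.

{\rm (i)} Both under $Q\times Q$ and under $\mathbb{A}_n$,
$$\mathbb{R}_n^s(h\times h)=\frac1{\sqrt n}\sum_{j=1}^n h(U_j)h(V_j)+o_P(1).$$
The two limit distributions are $N(0,\sigma^4)$ and $N(-T\sigma^2,\sigma^4)$ respectively, and the distance in total variation between them is $2\Phi(T/2)-1$.

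{\rm (ii)} Let $0<\alpha<1$ and $\Phi(-z)=\alpha$. The test which rejects when $\mathbb{R}_n^s(h\times h)<-z\sigma^2$ has asymptotic level $\alpha$ at $Q\times Q$ and asymptotic power $\Phi(T-z)$ against $\mathbb{A}_n$. It is asymptotically most powerful: for any sequence of tests $\psi_n$,
$$\limsup_n\E_0\psi_n\le\alpha\qquad\text{implies}\qquad\limsup_n\E_a\psi_n\le\Phi(T-z).$$
\end{prop}

\noindent{\bf Proof.} (i) The last term in \eqref{statistic} is non-negative and $\E_0[\sqrt n\,\bar h_n^2]=\sigma^2/(2\sqrt n)$. It is therefore $o_P(1)$ under $Q\times Q$, and hence under $\mathbb{A}_n$. This is the stated representation, which can be written as $\mathbb{R}_n^s(h\times h)=-\sigma^2W_n+o_P(1)$.

Fix a real $t$. Since $|\sqrt n(e^{\ii tg/\sqrt n}-1)|\le|tg|$, dominated convergence shows that $\sqrt n(e^{\ii tg/\sqrt n}-1)\to \ii tg$ in $L^2(Q\times Q)$. Using \eqref{density} and the fact that $g_n$ has integral zero, we find, with all integrals taken with respect to $Q\times Q$,
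\begin{align*}
\E_a e^{\ii tW_n}
&=\left[\int e^{\ii tg/\sqrt n}+\frac1n\int g_n\,\sqrt n\big(e^{\ii tg/\sqrt n}-1\big)\right]^n\\
&=\left[1-\frac{t^2}{2n}+\frac{\ii tT}{n}+o\Big(\frac1n\Big)\right]^n\to e^{\ii tT-t^2/2}.
\end{align*}
The null distribution is the special case $\eps_n=0$. Thus, with $Z$ standard normal,
\begin{equation}\label{clt}
W_n\stackrel{d}{\to}Z\ \text{ under }Q\times Q,\qquad W_n\stackrel{d}{\to}Z+T\ \text{ under }\mathbb{A}_n .
\end{equation}
The density of $Z+T$ is at least that of $Z$ to the right of $T/2$, and at most that of $Z$ to the left. Their distance in total variation is therefore $\Phi(T/2)-\Phi(-T/2)$, and (i) follows.

(ii) The level and the power are given by (i), so only the upper bound remains. The likelihood ratio of $Z+T$ to $Z$ is the non-decreasing function $\ell(w)=e^{Tw-T^2/2}$, and $\E\,\ell^2(Z)=e^{T^2}$. For $M>0$ let $f=\min\{\ell,M\}$, which is bounded and continuous. By \eqref{LR} and \eqref{clt},
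\begin{align*}
\E_0[L_n-f(W_n)]^2&=\E_0L_n^2-2\,\E_af(W_n)+\E_0f^2(W_n)\\
&\to\E\,\ell^2(Z)-2\,\E[\ell(Z)f(Z)]+\E f^2(Z)=\E[\ell(Z)-f(Z)]^2 .
\end{align*}
Call this limit $\delta_M^2$. By dominated convergence, $\delta_M\to0$ as $M\to\infty$.

Now let $k=\ell(z)$. As $0\le\psi_n\le1$,
$$\E_a\psi_n-k\,\E_0\psi_n=\E_0[\psi_n(L_n-k)]\le\E_0[f(W_n)-k]^++\E_0|L_n-f(W_n)| .$$
The upper limit of the right hand side is at most $\E[f(Z)-k]^++\delta_M$. Since $f\le\ell$, letting $M\to\infty$ gives
\begin{equation}\label{bound}
\limsup_n\,[\E_a\psi_n-k\,\E_0\psi_n]\le\E[\ell(Z)-k]^+=\Phi(T-z)-k\,\Phi(-z),
\end{equation}
where the equality holds because $\ell-k$ is non-negative on $(z,\infty)$ and non-positive elsewhere. As $\Phi(-z)=\alpha$ and $k>0$, the assertion follows. \hfill$\Box$\\

Part (ii) contains optimality among linear statistics, which is the form proved in \cite{DK19}. Indeed, suppose that a statistic, for instance $\mathbb{R}_n^s(\varphi)$, has limits $N(0,\tau^2)$ under $Q\times Q$ and $N(\mu,\tau^2)$ under $\mathbb{A}_n$, with $\tau>0$. The one-sided test based on it has asymptotic power $\Phi(|\mu|/\tau-z)$, so its signal to noise ratio $|\mu|/\tau$ cannot exceed $T$. Also, taking $z=T/2$ in \eqref{bound} makes $k=1$. This shows that $2\Phi(T/2)-1$ is the limit of the distance in total variation between the distributions of the entire observed sample.

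Two details should be noted when comparing the statements. First, the distance is printed as $\Phi(T/2)$ in \cite[Proposition 4.3]{DK19}. This is a slip, as the case $T=0$ shows, and the formula displayed there just before the proposition gives $2\Phi(T/2)-1$. Secondly, the integral defining $\mathbb{R}_n^s(\varphi)$ is written there over $v<u$, which leaves out the diagonal. Since ties have probability zero, this adds $(2\sqrt n)^{-1}\int h^2dQ_n$ to \eqref{statistic}. The added term is non-negative and has null expectation $\sigma^2/(2\sqrt n)$, so Proposition \ref{main} holds with either convention.

\begin{example}
{\rm For the distribution functions $P_1(x)=x$ and $P_2(x)=x^2$ considered in \cite{DK19}, we have $a(x)=(1-2x)/(1+2x)$ and $\int a^2dQ=\ln3-1$. With $n=400$, the value corresponding to $T$ is $\sqrt n\int a^2dQ\approx1.97$. Used as an approximation for this fixed alternative, Proposition \ref{main} gives about $0.63$ for the largest power available to a colour blind observer at level $0.05$.}
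\end{example}

\subsection{The unspecified common distribution}
\label{unknown}

The upper bound in Proposition \ref{main} restricts the level only at $Q\times Q$, so it applies to every test of the composite hypothesis $H_0$. We check that a test of $H_0$ also attains it. Let $s_n^2=\int(h-\bar h_n)^2dQ_n$, and reject when
$$\mathbb{R}_n^s(h\times h)<-z\,s_n^2\qquad\text{and}\qquad s_n^2\le2\sigma^2 .$$
By the law of large numbers, $s_n^2=\sigma^2+o_P(1)$ under $Q\times Q$, and hence under $\mathbb{A}_n$. The asymptotic power is therefore still $\Phi(T-z)$.

Now let the common distribution be any continuous $Q'$. Neither $\mathbb{R}_n^s(h\times h)$ nor $s_n^2$ changes when a constant is added to $h$. If $h$ has finite positive variance under $Q'$, we may thus centre it and apply part (i) with $Q'$ in place of $Q$ and $\eps_n=0$. The first condition then has probability tending to $\alpha$. If the variance is zero, both sides of that condition vanish and the test does not reject. Finally, suppose that $h\notin L^2(Q')$. The quantity $s_n^2$ is at least the sample variance of $h$ truncated to $[-m,m]$, whose almost sure limit is arbitrarily large for large $m$. Hence $s_n^2\to\infty$ and the second condition eventually fails. In every case the asymptotic level is at most $\alpha$.

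\end{document}
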